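\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:AR}}
\newtheorem*{introB}{Corollary \ref{cor:AR}}
\newtheorem*{introC}{Theorem \ref{thm:full}}
\newtheorem*{introD}{Theorem \ref{thm:tensors}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
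\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\subjclass[2020]{14N07, 14P05, 14D05, 12F10, 15A69, 90C26}
\title{The Galois Group of the Distance Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Galois group $G(X)$ of the Euclidean Distance polynomial of a real algebraic variety $X$. We prove an Abel--Ruffini theorem with no assumption on the singularities or on the inner product: if $X$ has dimension $m$ and generic rank $r>m$, then the symmetric group $\fS_{r-m}$ is a subquotient of $G(X)$. In particular, if the distance from $X$ can be expressed by radicals, then $X$ spans an affine space of dimension at most $m(m+4)$. When $m\ge2$ and the second and third fundamental forms of $X$ are nondegenerate, we show that $G(X)$ is the full symmetric group, unless $X$ is a centrally symmetric subvariety of a sphere. The group is also full for rank one tensors of order at least three, in every format and for every inner product.
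\end{abstract}

\maketitle

\section{Introduction}

Fix a real vector space $V_\R$ with a positive definite quadratic form $q$, and an irreducible variety $X$ in $V=V_\R\otimes\C$ whose real points are Zariski dense. The distance $t$ from a data point $u$ to $X_\R$ is, near any smooth real point of $X$, a solution of an irreducible equation
\begin{equation}\label{eq:EDpoly}
\mathrm{EDpoly}_{X,u}(t^2)=0\,.
\end{equation}
The left-hand side is the \emph{ED polynomial} of Ottaviani and Sodomaco \cite{OS}, who described its extreme coefficients. Its degree $d$ in $t^2$ is the \emph{Euclidean Distance degree} of \cite{DHOST}, the usual measure of the difficulty of the nearest point problem. The degree does not tell whether the problem has a closed-form solution, or whether it splits into smaller problems. This is decided by the Galois group $G(X)\subset\fS_d$ of \eqref{eq:EDpoly}, seen as an equation in $t^2$ over $\C(u)$.

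For instance, let $X$ be the variety of $a\times b$ matrices of rank at most $j$, where $1\le j<a\le b$, with the Frobenius inner product. Here $d=\binom aj$. By the Eckart--Young Theorem, the roots of \eqref{eq:EDpoly} are the sums of $a-j$ squared singular values of $u$. Hence $G(X)$ is only $\fS_a$, and the distance can be expressed by radicals exactly when $a\le4$. In this paper we ask which other varieties allow such a simplification.

Galois theory has been applied to single geometric optimization problems, such as the Fermat--Weber problem \cite{Baj} and triangulation from two views \cite{NHS}, and further groups have been computed numerically \cite{HRS,Duf,DL}. Duff \cite{Duf} refined the degree to the \emph{Galois width}, the least $w$ such that a problem can be solved by a chain of equations of degree at most $w$. Duff and Lee \cite{DL} record the expectation that most nearest point problems have full symmetric monodromy, and they exhibit one with ED degree $8$ and Galois width $3$. The main difficulty is that in applications neither $X$ nor $q$ is general, and $X$ is often far from transversal to the isotropic quadric. We know of no earlier lower bound for $G(X)$ that holds for all $X$ and $q$.

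The paper is arranged as follows.

Section \ref{sec:def} defines $G(X)$ and identifies it with the Galois group of the ED polynomial.

In Section \ref{sec:contact} we bound $G(X)$ from below. The \emph{generic rank} $r(X)$ is the least number of general tangent spaces whose sum is parallel to the affine span of $X$. For cones it is the usual generic $X$-rank. A group is \emph{involved} in $G$ if it is a quotient of a subgroup of $G$.

\begin{introA}
Let $X$ be a real variety of dimension $m$ and generic rank $r>m$. Then $\fS_{r-m}$ is involved in $G(X)$.
\end{introA}

\begin{introB}
If the distance from a real variety $X$ of dimension $m$ can be expressed by radicals, then $X$ lies in an affine subspace of dimension at most $m(m+4)$.
\end{introB}

If $X$ is a cone whose $k$-th secant variety has dimension $km$, then $\fS_k$ itself is involved, see Theorem \ref{thm:nondefective}. We do not know whether $\fS_r$ is always involved, as it is for matrices, see Remark \ref{rem:sharp}.

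In Section \ref{sec:folds} we compute the local monodromy around the ED discriminant. As a first use, Theorem \ref{thm:generalq} shows that $G(X)=\fS_d$ for every $X$ when $q$ is general.

In Section \ref{sec:forms} we return to an arbitrary $q$. We determine $G(X)$ from the third order behavior of $X$ at one general point. The two nondegeneracy conditions are given in Definition \ref{def:nondeg}.

\begin{introC}
Let $X$ be a real variety of dimension $m\ge2$ that spans $V$ and has nondegenerate second and third fundamental forms. Then $G(X)=\fS_d$, unless $X$ lies on a sphere and is symmetric about its center. In the latter case $G(X)$ induces $\fS_{d/2}$ on the pairs of antipodal critical points.
\end{introC}

Section \ref{sec:tensors} deals with tensors. No choice of inner product splits their best rank one approximation into smaller problems.

\begin{introD}
Let $X$ be the cone of rank one partially symmetric tensors of any format of order at least three. Then $G(X)=\fS_d$ for every inner product.
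\end{introD}

Two ideas are borrowed. The alternative between irreducible and reducible contact loci in Section \ref{sec:contact} comes from the work of Chiantini and Ciliberto on secant varieties \cite{CC02,CC10}. The strategy of proving double transitivity and then finding a transposition is due to Harris \cite{Har}.

\section{The Galois group and its first properties}\label{sec:def}

We use real coordinates in which $q(x)=\sum x_i^2$, and we write $q(x,y)$ for the bilinear form. A \emph{real variety} is an irreducible closed subvariety $X\subset V$ with dense real points. Equivalently, $X$ is irreducible, is defined over $\R$ and has a smooth real point. We put $m=\dim X$ and regard the tangent spaces $T_xX$ as linear subspaces of $V$. Together they span the linear space $V_X$ parallel to the affine span of $X$. We say that $X$ \emph{spans} $V$ if $V_X=V$. A projective variety is identified with its affine cone, and $m$ is then the dimension of the cone. Critical points are always taken on the smooth locus $X_\sm$.

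Functions are considered up to additive constants. The squared distance from $u$ is then $q-2q(u,\cdot)$, and the multiples of these functions are dense in
\[
\cH_q\coloneqq\C q\oplus V^*\,.
\]
More generally, let $\cH\supset\cH_q$ be a vector space of polynomials, of dimension $N$. For $x\in X_\sm$, let $E_x\subset\cH$ be the subspace of the functions whose restriction to $X$ is critical at $x$. It has codimension $m$. Each $h\in E_x$ has a Hessian $\Hess_xh$, which is a symmetric form on $T_xX$. Consider the vector bundle
\[
E\coloneqq\{(x,h)\mid x\in X_\sm,\ h\in E_x\}
\]
and its projection $\pi\colon E\to\cH$. The tangent space of $E$ at $(x,h)$ consists of the pairs $(w,g)$ such that $\Hess_xh(w,\cdot)+dg_x=0$ on $T_xX$. Therefore
\begin{equation}\label{eq:dpi}
\ker d\pi=\ker\Hess_xh\,,\qquad \operatorname{im}d\pi=\{g\in\cH\mid dg_x(\ker\Hess_xh)=0\}\,.
\end{equation}
If $x$ is real, then $q(\cdot-x)$ has a nondegenerate Hessian at $x$. So $\pi$ is dominant and generically finite. Since $E$ is irreducible, the critical points of a general $h$ form a nonempty set, they are nondegenerate, and they lie in any given dense open subset of $X_\sm$.

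\begin{definition}
We denote by $G(X,\cH)$ the monodromy group of $\pi$. It acts transitively on the critical points of a general $h\in\cH$. The \emph{Galois group of the distance function} is $G(X)\coloneqq G(X,\cH_q)$. It is a subgroup of $\fS_d$, where $d=\mathrm{EDdegree}(X)$.
\end{definition}

Recall from \cite[\S I]{Har} that the monodromy group equals the Galois group of the normal closure of the corresponding extension of function fields.

\begin{proposition}\label{pro:galois}
The group $G(X)$ is the Galois group of $\mathrm{EDpoly}_{X,u}(t^2)$ over $\C(u)$. The distance from $X_\R$ can be expressed by radicals near a smooth real point if and only if $G(X)$ is solvable.
\end{proposition}
\begin{proof}
Let $x$ be a critical point of the distance from the generic point $u$, and put $s=q(u-x)$. Since $x$ is critical, $\partial s/\partial u_i=2(u_i-x_i)$. The derivatives of an algebraic function $s$ lie in $\C(u,s)$, hence $\C(u,x)=\C(u,s)$. By \cite[Definition 2.2]{OS}, the minimal polynomial of $s$ is the ED polynomial, and the first claim follows.

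If a real $u$ is close to a smooth real point, then its nearest point is smooth, so the squared distance is a root of this irreducible polynomial. The second claim is now Galois' criterion.
\end{proof}

In particular we recover the fact, proved in \cite[Theorem 2.9]{HW}, that the ED polynomial has degree $d$ in $t^2$.

\section{Symmetric groups from contact loci}\label{sec:contact}

The idea of this section is to choose a function that is critical at $k$ general points of $X$, and then to perturb it. The symmetry among the $k$ points survives in $G(X)$, unless they all lie on one component of the critical locus. In that case we replace $X$ by this component.

Fix a countable algebraically closed field $\Bbbk\subset\C$ over which $X$ is defined. A point of an irreducible $\Bbbk$-variety is \emph{generic} if it lies in no proper subvariety defined over $\Bbbk$. Any two generic points are related by an automorphism of $\C$ over $\Bbbk$. If the variety is real, it has real generic points, because $\Bbbk$ is countable. For generic $h\in\cH_q$, the group $G(X)$ is the Galois group over $\Bbbk(h)$ of the field generated by the critical points of $h$.

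Let $k\ge1$, and let $\cH'$ be either $V^*$ or $\cH_q$. Let $U\subset X_\sm^k$ be the dense open set on which $\cH'\cap E_{x_1}\cap\dots\cap E_{x_k}$ has minimal dimension. These spaces form a vector bundle $P$ over $U$, on which $\fS_k$ acts. We fix a real generic point
\[
(x_1,\dots,x_k,h_0)\in P
\]
and we denote by $\Crit(h_0)\subset X_\sm$ the critical scheme of $h_0$.

\begin{lemma}\label{lem:contact}
The scheme $\Crit(h_0)$ is smooth at each $x_i$. The closure $\Gamma_i$ of its component through $x_i$ is a real variety, and $T_y\Gamma_i=\ker\Hess_yh_0$ for general $y\in\Gamma_i$. The \emph{contact loci} $\Gamma_1,\dots,\Gamma_k$ are either pairwise distinct or all equal.
\end{lemma}
\begin{proof}
The equations $dh_{x_i}=0$ are linear in $h$ and have constant rank on $U$. So they cut out the smooth variety $P$ as a scheme, and the fiber of $P\to\cH'$ over $h_0$ is the scheme $U\cap\Crit(h_0)^k$. By generic smoothness this fiber is smooth at $(x_1,\dots,x_k)$. Hence $\Crit(h_0)$ is smooth at $x_i$. Its tangent space at any point is the kernel of the Hessian. Since $h_0$ and $x_i$ are real, $\Gamma_i$ is a real variety.

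For each $\sigma\in\fS_k$, the point $(x_{\sigma(1)},\dots,x_{\sigma(k)},h_0)$ is also generic. So some automorphism of $\C$ over $\Bbbk$ fixes $h_0$ and sends each $x_i$ to $x_{\sigma(i)}$. It sends $\Gamma_i$ to $\Gamma_{\sigma(i)}$, which proves the last claim.
\end{proof}

\begin{proposition}\label{pro:contact}
The group $G(\Gamma_1)$ is involved in $G(X)$. If the contact loci are pairwise distinct, then $\fS_k$ is involved in $G(X)$.
\end{proposition}
\begin{proof}
Let $\Bbbk'$ be the algebraic closure of $\Bbbk(x_1,\dots,x_k,h_0)$, and let $h_1\in\cH_q$ be generic over $\Bbbk'$. Let $\Omega_i$ be the set of critical points of $h_1$ on $\Gamma_i$, and put $\Omega=\bigcup\Omega_i$. Since $\Gamma_i$ is a real variety defined over $\Bbbk'$, the set $\Omega_i$ is nonempty. Its points are nondegenerate critical points on $\Gamma_i$, and they are smooth points of $\Crit(h_0)$. In particular, distinct contact loci give disjoint sets $\Omega_i$.

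We claim that each $y\in\Omega_i$ extends to a unique formal curve $y(\varepsilon)\in X(\C[[\varepsilon]])$, with $y(0)=y$, which is critical for $h\coloneqq h_0+\varepsilon h_1$. Choose local coordinates $(a,b)$ on $X$, centered at $y$, such that $\Gamma_i=\{b=0\}$. By Lemma \ref{lem:contact} we may write $h_0=\frac12b^TA(a,b)\,b$, where $A(0,0)$ is invertible. Put $b=\varepsilon\beta$ and divide the critical equations of $h$ by $\varepsilon$. At $\varepsilon=0$ they become
\[
\partial_ah_1(a,0)=0\,,\qquad A(a,0)\beta+\partial_bh_1(a,0)=0\,.
\]
This system has exactly one solution with $a=0$. Its Jacobian there is block triangular with invertible diagonal blocks. The claim follows from the implicit function theorem.

The point $h\in\cH_q(\C((\varepsilon)))$ is generic over $\Bbbk$, because $h_1$ is. So the $y(\varepsilon)$ are among the $d$ critical points permuted by $G(X)$. Let $\mathcal A$ be the group of automorphisms of $\C$ that fix $\Bbbk(h_0,h_1)$ and preserve $\bigcup\Gamma_i$. An element $\gamma\in\mathcal A$ acts on the coefficients of power series. It fixes $\Bbbk(h)$, and by uniqueness it sends $y(\varepsilon)$ to $(\gamma y)(\varepsilon)$. Its restriction to the field generated over $\Bbbk(h)$ by the $y(\varepsilon)$ extends to an element of $G(X)$. Hence the permutation group induced by $\mathcal A$ on $\Omega$ is involved in $G(X)$.

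The automorphisms that fix $\Bbbk'(h_1)$ belong to $\mathcal A$, and they induce $G(\Gamma_1)$ on $\Omega_1$. This proves the first statement. The point $(x_1,\dots,x_k,h_0,h_1)$ is generic in $P\times\cH_q$, so $\mathcal A$ realizes every permutation of the $x_i$. If the $\Gamma_i$ are distinct, then $\mathcal A$ permutes the disjoint nonempty sets $\Omega_1,\dots,\Omega_k$ through all of $\fS_k$.
\end{proof}

\begin{definition}
The \emph{generic rank} $r(X)$ is the least $r\ge1$ such that $T_{x_1}X+\dots+T_{x_r}X=V_X$ for general points $x_i\in X$.
\end{definition}

By generic smoothness, $r(X)$ is the least $r$ such that the sums of $r$ points of $X$ are dense in a translate of $V_X$. Clearly
\begin{equation}\label{eq:rank}
\dim V_X\le m\cdot r(X)\,.
\end{equation}

\begin{theorem}\label{thm:AR}
Let $X$ be a real variety of dimension $m$ and generic rank $r>m$. Then $\fS_{r-m}$ is involved in $G(X)$.
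\end{theorem}
\begin{proof}
We use induction on $m$. There is nothing to prove if $r-m=1$, so we may assume $m\ge1$ and $r\ge3$. Apply the above construction with $k=r-1$ and $\cH'=V^*$. The spaces $T_{x_i}X$ do not span $V_X$, so the generic linear form $h_0$ that vanishes on them is not constant on $X$. Hence $\dim\Gamma_i\le m-1$.

If the $\Gamma_i$ are distinct, then $\fS_{r-1}$ is involved in $G(X)$ by Proposition \ref{pro:contact}, and we are done. Otherwise they are all equal to one real variety $\Gamma$. We show that $r(\Gamma)\ge k$. Consider the condition
\begin{equation}\label{eq:outside}
y_k-y_1\notin T_{y_1}X+\dots+T_{y_{k-1}}X\,.
\end{equation}
The right-hand side is a proper subspace of $V_X$, while the vectors $y_k-y_1$ span $V_X$ as $y_k$ varies. So \eqref{eq:outside} holds on a dense open subset of $X_\sm^k$ defined over $\Bbbk$. This subset contains $(x_1,\dots,x_k)$, hence it contains a general point $(y_1,\dots,y_k)$ of $\Gamma^k$. For such a point, $y_k-y_1$ lies in $V_\Gamma$ but not in $T_{y_1}\Gamma+\dots+T_{y_{k-1}}\Gamma$. Thus $r(\Gamma)\ge k$, and
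\[
r(\Gamma)-\dim\Gamma\ge(r-1)-(m-1)=r-m\,.
\]
By induction $\fS_{r-m}$ is involved in $G(\Gamma)$, which is involved in $G(X)$ by Proposition \ref{pro:contact}.
\end{proof}

\begin{corollary}\label{cor:AR}
If the distance from a real variety $X$ of dimension $m$ can be expressed by radicals, then $X$ lies in an affine subspace of dimension at most $m(m+4)$.
\end{corollary}
\begin{proof}
By Proposition \ref{pro:galois} the group $G(X)$ is solvable, so $\fS_5$ is not involved in it. Hence $r(X)\le m+4$, and we conclude by \eqref{eq:rank}.
\end{proof}

In the same way, if square roots suffice, then $G(X)$ is a $2$-group and $\dim V_X\le m(m+2)$. The Galois width does not increase when passing to subgroups or quotients, and $\fS_k$ has width $k$ for $k\ge5$ \cite[\S2]{Duf}. So the Galois width of $G(X)$ is at least $r(X)-m$ whenever this number is at least $5$.

The loss of $m$ is caused by irreducible contact loci. It does not occur when the secant varieties $\sigma_k(X)$ are not defective.

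\begin{theorem}\label{thm:nondefective}
Let $X\subset V$ be a real cone of dimension $m\ge1$ such that $\dim\sigma_k(X)=km$. Then $\fS_k$ is involved in $G(X)$.
\end{theorem}
\begin{proof}
Take $\cH'=\cH_q$. By Terracini's Lemma, $\dim\sigma_k(X)$ is the dimension of $T_{x_1}X+\dots+T_{x_k}X$, so this sum is direct. Hence there is a point $u$ such that $u-x_i\perp T_{x_i}X$ for all $i$. The function $h=q-2q(u,\cdot)$ is critical at every $x_i$. Since $x_i\in T_{x_i}X$, we have $h(x_i)=-q(x_i)$, and these values are distinct. So the generic function $h_0$ takes distinct values at the $x_i$ as well. As $h_0$ is constant on each $\Gamma_i$, the contact loci are distinct, and Proposition \ref{pro:contact} applies.
\end{proof}

\begin{remark}\label{rem:sharp}
For $a\times b$ matrices of rank one, with $a\le b$ and the Frobenius inner product, we have $r(X)=a$ and $G(X)=\fS_a$. So one cannot hope for more than $\fS_r$ in Theorem \ref{thm:AR}. Taking $a=4$ gives varieties of dimension $m$ that span a space of dimension $4m-12$ and have solvable group. We have not been able to decide whether $\fS_{r(X)}$ is always involved in $G(X)$. This would replace $m(m+4)$ by $4m$ in Corollary \ref{cor:AR}.
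\end{remark}

\section{Folds correspond to transpositions}\label{sec:folds}

In this section $\cH\supset\cH_q$ is arbitrary. Consider the map
\[
\Phi\colon TX_\sm\to\cH^*,\qquad \Phi(x,v)(h)\coloneqq dh_x(v)\,.
\]
Since $\cH$ contains the linear forms, $\Phi(x,v)$ determines $v$. For $0\ne v\in T_xX$ we put
\begin{align*}
F(x,v)&\coloneqq\{h\in E_x\mid\Hess_xh(v,\cdot)=0\}\,,\\
J(x,v)&\coloneqq\{w\in T_xX\mid\Hess_xh(v,w)=0\text{ for all }h\in E_x\}\,.
\end{align*}
The space $F(x,v)$ is the annihilator of the image of $d\Phi$ at $(x,v)$. The map $h\mapsto\Hess_xh(v,\cdot)$ sends $E_x$ onto the annihilator of $J(x,v)$. Therefore
\begin{equation}\label{eq:FJ}
\dim F(x,v)=N-2m+\dim J(x,v)\,,\qquad\dim\ker d\Phi_{(x,v)}=\dim J(x,v)\,.
\end{equation}
For $h\in F(x,v)$, the third derivative of $h$ along a curve in $X$ through $x$ with velocity $v$ does not depend on the curve. We denote it by $\partial_v^3h$.

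\begin{definition}
The pair $(X,\cH)$ has a \emph{general fold} if there are $x$, $v$ and $h\in F(x,v)$ such that
\[
J(x,v)=0\,,\qquad\ker\Hess_xh=\C v\,,\qquad\partial_v^3h\ne0\,.
\]
\end{definition}

In this case the triples $(x,[v],h)$ with $J(x,v)=0$ and $h\in F(x,v)$ form an irreducible variety $R$ of dimension $N-1$. The last two conditions are open, so they hold at a general point of $R$. By \eqref{eq:FJ}, the map $\Phi$ is generically finite onto the closure $Y$ of its image. Its degree $\delta$ is a metric analogue of the tangent degree studied in \cite{HR}. Let $D\subset\cH$ be the closure of the image of $R$.

\begin{proposition}\label{pro:inertia}
Assume that $(X,\cH)$ has a general fold. Then $D$ is a hypersurface, and the monodromy around a general point of $D$ is a product of $\delta$ disjoint transpositions. More precisely, there is a general fiber $\{(x_1,v),\dots,(x_\delta,v)\}$ of $\Phi$ such that the $i$-th transposition exchanges two critical points of the form $x_i\pm\tau v+O(\tau^2)$.
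\end{proposition}
\begin{proof}
At a general point $(x,[v],h)$ of $R$, the function $h|_X$ has a singularity of type $A_2$ at $x$. So the fiber of $\pi$ has length two at $(x,h)$, and in suitable local coordinates $\pi$ is $(z,\lambda)\mapsto(z^2,\lambda)$. Hence $D$ is a hypersurface, and \eqref{eq:dpi} gives $T_hD=\ker\Phi(x,v)$. It follows that the tangent hyperplanes of $D$ are dense in $\PP(Y)$, which has dimension $2m-1$.

Let $y=\Phi(x,v)$, and let $(x_1,v),\dots,(x_\delta,v)$ be its preimages. All the spaces $F(x_i,v)$ equal the annihilator of $T_yY$, and $h$ is a general element of this space. So $\pi$ has a fold at each $(x_i,h)$. This gives $\delta$ disjoint transpositions, which have the stated form by \eqref{eq:dpi}.

We must show that no other critical point is moved, including those that tend to $X_{\mathrm{sing}}$ or to infinity. Choose a smooth projective variety $\overline X\supset X_\sm$ on which $E$ extends to a subbundle $\overline E\subset\overline X\times\cH$. The projection $\overline E\to\cH$ is proper. It is finite over the general point $h$ of $D$, and the cycle lengths of the monodromy are the ramification indices at the preimages of $h$. Each preimage is a general point of an irreducible divisor $R'\subset\overline E$ that dominates $D$.

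Suppose that $R'$ does not dominate $\overline X$. Then $R'$ is the restriction of $\overline E$ to a divisor $Z\subset\overline X$. So $D$ is swept out by the linear spaces $\overline E_z$ with $z\in Z$, and a general tangent hyperplane of $D$ contains one of them. These spaces have codimension $m$. Hence the hyperplanes containing one of them form a family of dimension at most $(m-1)+(m-1)<2m-1$, a contradiction.

Thus every preimage of $h$ has the form $(x',h)$ with $x'\in X_\sm$. Suppose that $\pi$ ramifies there, and take $0\neq v'\in\ker\Hess_{x'}h$. The image of $d\pi$ contains $T_hD$, because $R'$ dominates $D$. By \eqref{eq:dpi} it is contained in $\ker\Phi(x',v')$. So $\Phi(x',v')$ is proportional to $y$, and $x'$ is one of the $x_i$.
\end{proof}

We turn to pairs of critical points. For $x,x'\in X_\sm$ we put
\[
S(x,x')\coloneqq\{s\in T_xX\cap T_{x'}X\mid\Phi(x,s)=\Phi(x',s)\}\,.
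\]
The annihilator of $E_x$ is $\Phi(x,T_xX)$, hence
\begin{equation}\label{eq:pairs}
\dim(E_x\cap E_{x'})=N-2m+\dim S(x,x')\,.
\end{equation}

\begin{definition}
An irreducible subvariety $Z\subset X_\sm\times X_\sm$ is \emph{exceptional} if it is not the diagonal, it dominates both factors, and the dimension $e$ of $S(x,x')$ at its general point satisfies $e\ge1$ and $\dim Z\ge2m-e$.
\end{definition}

\begin{lemma}\label{lem:pairs}
Let $h\in\cH$ be general.
\begin{enumerate}
\item The ordered pairs $(x,x')$ of distinct critical points of $h$ with $S(x,x')=0$ form at most one orbit of $G(X,\cH)$. Each remaining pair lies on an exceptional variety.
\item If $\Phi$ is generically finite, then any two distinct points $(x,v)$ and $(x',v)$ of a general fiber give a pair $(x,x')$ on an exceptional variety.
\end{enumerate}
\end{lemma}
\begin{proof}
The orbits on ordered pairs of distinct points correspond to the components of $E\times_\cH E$, other than the diagonal, that dominate $\cH$. These have dimension $N$. By \eqref{eq:pairs}, over the open set where $S=0$ the fiber product is a vector bundle of dimension $N$, so it is irreducible. Any other dominant component dominates $E$ under both projections, and its image $Z$ in $X_\sm\times X_\sm$ has $e\ge1$. By \eqref{eq:pairs} we get $\dim Z\ge N-(N-2m+e)$. This proves (1).

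For (2), apply the same argument to a component of $TX_\sm\times_YTX_\sm$ that dominates $Y$ and is not the diagonal. It has dimension $2m$, and its fiber over $(x,x')$ is contained in $S(x,x')$.
\end{proof}

Recall that a doubly transitive permutation group containing a transposition is the full symmetric group.

\begin{theorem}\label{thm:generalq}
Let $X$ be a real variety. If the inner product $q$ is general, then $G(X)=\fS_d$.
\end{theorem}
\begin{proof}
Affine subspaces have $d=1$, so assume that $X$ is not one. Let $\cH=\Sym^2V^*\oplus V^*$. Then $\Phi(x,v)=(2\,xv,v)\in\Sym^2V\oplus V$, which determines $x$ when $v\ne0$. So $\delta=1$, and $S(x,x')=0$ whenever $x\ne x'$. By Lemma \ref{lem:pairs}, the group $G(X,\cH)$ is doubly transitive.

Every symmetric form on $T_xX$ is the Hessian of some $h\in E_x$. Hence $J(x,v)=0$, and there is an $h$ with $\ker\Hess_xh=\C v$. For general $(x,v)$ there is a linear form $\alpha$ that vanishes on $T_xX$ and has $\Hess_x\alpha(v,v)\ne0$. Let $\beta$ be a linear form with $\beta(v)\ne0$. Adding a multiple of $\alpha(\cdot-x)\beta(\cdot-x)$ to $h$ keeps the Hessian and changes $\partial_v^3h$. So there is a general fold. By Proposition \ref{pro:inertia}, the monodromy around $D$ is a transposition, and $G(X,\cH)=\fS_d$.

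The group $G(X)$ is the monodromy of $\pi$ over the fiber $q+V^*$ of the projection $\cH\to\Sym^2V^*$. Over a dense open subset of $\Sym^2V^*$, the complement of the branch locus is a topological fibration. So for general $q$ the group $G(X)$ is normal in $G(X,\cH)$. The hyperplane $T_hD=\ker\Phi(x,v)$ does not contain $V^*$, hence a general fiber meets $D$ transversally at a general point. Thus $G(X)$ contains a transposition, and being normal it is $\fS_d$.
\end{proof}

\section{The Galois group in terms of fundamental forms}\label{sec:forms}

From now on $q$ is arbitrary and $\cH=\cH_q$. Let $x\in X$ be general and put $T=T_xX$. The second derivatives of a local parametrization of $X$ define the \emph{second fundamental form} $\II\colon\Sym^2T\to V/T$. Together with $T$ they span the second osculating space $T^{(2)}$. The third derivatives define the \emph{third fundamental form} $\III\colon\Sym^3T\to V/T^{(2)}$, see \cite{GH}.

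The elements of $E_x$ are the functions $h=\frac a2q(\cdot-x)+\xi$, where $a\in\C$ and $\xi\in V^*$ vanishes on $T$. We have $\Hess_xh=a\,q|_T+\xi\circ\II$. Hence
\begin{align*}
J(x,v)&=\{w\in T\mid q(v,w)=0,\ \II(v,w)=0\}\,,\\
S(x,x')&=\{s\in T_xX\cap T_{x'}X\mid q(x-x',s)=0\}\,.
\end{align*}

\begin{definition}\label{def:nondeg}
Let $x\in X$ be general.
\begin{enumerate}
\item The form $\II$ is \emph{nondegenerate} if, for every $j\ge1$, the set $\{[v]\mid\dim J(x,v)\ge j\}$ is empty or has codimension greater than $j$ in $\PP(T)$.
\item The form $\III$ is \emph{nondegenerate} if the cubic map $v\mapsto\III(v,v,v)$ is not constant on any line through a general $v\in T$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:fold}
If $\II$ is nondegenerate and $\III\ne0$, then $(X,\cH_q)$ has a general fold.
\end{lemma}
\begin{proof}
Fix a general $x$. The functions with degenerate Hessian form a hypersurface in $E_x$, of dimension $N-m-1$. Consider the pairs $(h,[v])$ with $h\in F(x,v)$. By \eqref{eq:FJ} and the hypothesis, those with $\dim J(x,v)=j\ge1$ form a set of dimension at most
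\[
(N-2m+j)+(m-1)-(j+1)=N-m-2\,.
\]
Those with $J(x,v)=0$ form an irreducible variety of dimension $N-m-1$. So this variety maps dominantly, hence generically finitely, to the hypersurface. Therefore $\ker\Hess_xh=\C v$ at its general point.

At such a point $\III(v,v,v)\ne0$. Adding to $h$ a linear form $\xi$ that vanishes on $T^{(2)}$ keeps the Hessian and changes $\partial_v^3h$ by $\xi(\III(v,v,v))$. So we can arrange that $\partial_v^3h\ne0$.
\end{proof}

The main step is the classification of the exceptional varieties.

\begin{proposition}\label{pro:exceptional}
Assume that $m\ge2$, that $X$ spans $V$, and that $\II$ and $\III$ are nondegenerate. Let $Z$ be an exceptional variety. Then $X$ lies on a sphere with center $o\in V_\R$, and $Z$ is the graph of the involution $x\mapsto2o-x$ of $X$.
\end{proposition}
\begin{proof}
We work at a general point $(x,x')$ of $Z$. We write $S=S(x,x')$ and $e=\dim S$. A prime marks the objects attached to $x'$.

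\emph{Step 1: $S$ contains a general tangent vector.} Let $\mathcal Z$ be the variety of triples $(x,x',v)$ with $0\ne v\in S$, over a dense open subset of $Z$. It has dimension at least $2m$. The two projections $p,p'\colon\mathcal Z\to TX_\sm$ satisfy $\Phi p=\Phi p'$. Let $j$ and $j'$ be the codimensions of their images.

A fiber of $p$ has dimension at least $j$, and $p'$ embeds it in a fiber of $\Phi$. By \eqref{eq:FJ} we get $\dim J(x',v)\ge j$ at a general point of $\mathcal Z$. The image of $p'$ dominates $X$ and $\II$ is nondegenerate, so $j\ge1$ implies $j'>j$. By symmetry $j'\ge1$ implies $j>j'$. Hence $j=j'=0$.

Since $\Phi$ is generically finite, it follows that $\dim\mathcal Z=2m$ and $\dim Z=2m-e$, and that $p$ and $p'$ are generically \'etale. So $d\Phi$ has the same image at $(x,v)$ and at $(x',v)$, which means that
\begin{equation}\label{eq:sameF}
F(x,v)=F(x',v)\qquad\text{for general }v\in S\,.
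\end{equation}

\emph{Step 2: the tangent space of $Z$.} Let $TZ\subset T\oplus T'$ be the tangent space at $(x,x')$. It projects onto both summands, so the spaces
\[
K\coloneqq\{w\in T\mid(w,0)\in TZ\}\,,\qquad K'\coloneqq\{w'\in T'\mid(0,w')\in TZ\}
\]
have dimension $m-e$. For a local section $s$ of $S$, the identity $dh_x(s)=dh_{x'}(s)$ holds along $Z$ for every $h$. Differentiating it, we obtain
\begin{equation}\label{eq:hess}
\Hess_xh(w,s)=\Hess_{x'}h(w',s)\qquad\text{for }h\in E_x\cap E_{x'},\ (w,w')\in TZ,\ s\in S\,.
\end{equation}

\emph{Step 3: a vanishing of $\III$.} We claim that
\begin{equation}\label{eq:III}
\III(w,K,S)=0\qquad\text{whenever }(w,w')\in TZ\text{ and }w'\in S\,.
\end{equation}
Let $\xi\in V^*$ vanish on $T^{(2)}$. Then $\xi\in F(x,v)$ for all $v$, so \eqref{eq:sameF} gives
\begin{equation}\label{eq:xi}
\xi(T')=0\,,\qquad\xi(\II'(S,T'))=0\,.
\end{equation}
Take $\kappa\in K$ and $s\in S$. Move $x$ with velocity $\kappa$, keeping $x'$ fixed and staying in $Z$. A section of $S$ through $s$ then remains in the fixed space $T'$. So its derivative is a vector $\eta\in T'$, and $\eta\equiv\II(\kappa,s)$ modulo $T$.

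Next move in $Z$ with velocity $(w,w')$, and extend $\xi$ to a family of linear forms that vanish on the moving space $T^{(2)}$. Let $\dot\xi$ be its derivative. Differentiating the conditions $\xi(T)=0$, $\xi(T^{(2)})=0$ and $\xi(T')=0$, we find
\[
\dot\xi(T)=0\,,\qquad\dot\xi(\II(\kappa,s))=-\xi(\III(w,\kappa,s))\,,\qquad\dot\xi(\eta)=-\xi(\II'(w',\eta))\,.
\]
Therefore $\xi(\III(w,\kappa,s))=\xi(\II'(w',\eta))$. By \eqref{eq:xi} this vanishes when $w'\in S$. Since $\xi$ was arbitrary, \eqref{eq:III} follows.

\emph{Step 4: $K=0$.} Taking $w'=0$ in \eqref{eq:III} gives $\III(K,K,S)=0$. By symmetry $\III'(K',K',S)=0$. Let $v\in S$ be general. By Step 1 it is a general vector of $T$ and of $T'$. So $\III'(v,v,v)\ne0$, and hence $v\notin K'$.

Let $h$ be general in the space \eqref{eq:sameF}. By Lemma \ref{lem:fold}, its Hessians at $x$ and at $x'$ both have kernel $\C v$. So the space $\{w'\in T'\mid\Hess_{x'}h(w',S)=0\}$ has dimension $m-e+1$. It contains $v$, and it contains $K'$ by \eqref{eq:hess}. Thus it equals $K'\oplus\C v$.

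Choose $w'$ with $(v,w')\in TZ$. By \eqref{eq:hess} we have $w'\in K'\oplus\C v$. After subtracting an element of $K'$, we may assume that $w'\in\C v\subset S$. Now \eqref{eq:III} gives $\III(v,K,S)=0$. As $v$ is general in $S$, we have proved that
\begin{equation}\label{eq:SK}
\III(S+K,\,K,\,S)=0\,.
\end{equation}

Suppose that $0\ne w\in S\cap K$. By \eqref{eq:SK}, the vectors $\III(v,v,w)$, $\III(v,w,w)$ and $\III(w,w,w)$ vanish. So the cubic map is constant on the line $v+\C w$, against the hypothesis. Hence $T=S\oplus K$.

Suppose now that $K\ne0$. By \eqref{eq:SK}, for general $v\in T$ the linear map $w\mapsto\III(v,w,\cdot)$ has a nonzero kernel. Choose a nonzero $w=w(v)$ in this kernel, depending holomorphically on $v$. Differentiate $\III(v,w(v),\cdot)=0$ in the direction $w$ and evaluate at $w$. This gives $\III(w,w,w)=-\III(v,\dot w,w)=0$. Again the cubic map is constant on $v+\C w$, a contradiction. So $K=0$.

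\emph{Step 5: conclusion.} We now have $e=m$, so $S=T=T'$. Locally $Z$ is the graph of a map $x\mapsto x'$, whose differential is an automorphism $\Lambda$ of $T$. With $v$ and $h$ as in Step 4, equation \eqref{eq:hess} gives $\Lambda v\in\ker\Hess_{x'}h=\C v$. Since $v$ is general, $\Lambda$ is a scalar $\lambda(x)$. From $dx'=\lambda\,dx$ we get $d\lambda\wedge dx=0$, and $\lambda$ is constant because $m\ge2$. Hence $Z$ is the graph of an affine map $x\mapsto\lambda x+b$ that preserves $X$.

The equality $S=T$ says that $x-x'$ is orthogonal to $T_xX$. If $\lambda=1$, then $b$ is orthogonal to $V_X=V$, so $b=0$ and $Z$ is the diagonal. Thus $\lambda\ne1$, and the affine map has a fixed point $o$. Then $x-o$ is orthogonal to $T_xX$, so $q(x-o)$ is a constant $\rho$ on $X$. Taking imaginary parts at real points, we see that $q(\cdot,\operatorname{Im}o)$ is constant on $X$. So $o$ is real and $\rho>0$. Finally $\lambda^2\rho=\rho$, hence $\lambda=-1$.
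\end{proof}

\begin{theorem}\label{thm:full}
Let $X$ be a real variety of dimension $m\ge2$ that spans $V$ and has nondegenerate second and third fundamental forms. Then $G(X)=\fS_d$, unless $X$ lies on a sphere and is symmetric about its center. In the latter case $G(X)$ induces $\fS_{d/2}$ on the pairs of antipodal critical points.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:fold} there is a general fold. Suppose that $X$ is not a centrally symmetric subvariety of a sphere. By Proposition \ref{pro:exceptional} there is no exceptional variety. So Lemma \ref{lem:pairs} shows that $G(X)$ is doubly transitive and that $\delta=1$. By Proposition \ref{pro:inertia} the group contains a transposition, hence it is $\fS_d$.

In the remaining case the sphere is unique, because $X$ spans $V$. Every $h\in\cH_q$ agrees on the sphere with an affine function, so its critical points come in antipodal pairs, which $G(X)$ permutes. The only exceptional variety is the graph of the antipodal map. By Lemma \ref{lem:pairs}, the action on antipodal pairs is doubly transitive, and a general fiber of $\Phi$ is $\{(x,v),(2o-x,v)\}$. The element given by Proposition \ref{pro:inertia} exchanges two critical points near $x$ and also their antipodes. It induces a transposition on the pairs.
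\end{proof}

\begin{example}
Suppose that the first, second and third derivatives of a parametrization of $X$ are linearly independent at some point. Then $\II$ and $\III$ are injective, so both are nondegenerate for every $q$. This holds for the image of any real variety under the map given by all monomials of degree at most three.
\end{example}

\begin{example}
Let $X=X_1\times X_2$ in an orthogonal sum, where neither factor is an affine subspace. Then $G(X)=G(X_1)\times G(X_2)$, and $\III$ is nondegenerate if it is so for both factors. However, $J(x,v)\supset TX_2$ for all $v\in TX_1$, so $\II$ is degenerate. Thus the hypothesis on $\II$ cannot be dropped. The matrix varieties of the Introduction have $\III=0$.
\end{example}

\section{The case of tensors}\label{sec:tensors}

Let $V=\Sym^{\omega_1}W_1\otimes\dots\otimes\Sym^{\omega_p}W_p$, where the $W_i$ are complexified real vector spaces of dimension at least two and $\omega_i\ge1$. The \emph{order} is $\omega=\sum\omega_i$. Let $X$ be the cone of the rank one tensors $x=a_1^{\omega_1}\otimes\dots\otimes a_p^{\omega_p}$.

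We regard $x$ as a tensor with $\omega$ \emph{slots}, of which $\omega_i$ are filled by the \emph{factor} $a_i$. A class $v\in T_xX/\C x$ is given by vectors $v_i\in W_i/\C a_i$, and so it has a component $v^{(\alpha)}$ in each slot $\alpha$. Two rank one tensors \emph{differ} in a slot if their entries there are not proportional.

\begin{lemma}\label{lem:slots}
Let $x$ and $x'$ differ exactly in a nonempty set $I$ of slots. If $|I|\ge3$, then $T_xX\cap T_{x'}X=0$. If $|I|\le2$, then every $v\in T_xX\cap T_{x'}X$ has $v^{(\alpha)}=0$ for $\alpha\notin I$.
\end{lemma}
\begin{proof}
We may forget the symmetry, since this only enlarges the tangent spaces. In each slot choose a basis that contains the entries of $x$ and $x'$, up to scalars. The tangent space at $x$ is spanned by the basis tensors that differ from $x$ in at most one slot, and likewise for $x'$. So the intersection is spanned by the basis tensors with both properties. There are none if $|I|\ge3$. Otherwise they agree with $x$ outside $I$.
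\end{proof}

\begin{theorem}\label{thm:tensors}
Let $X$ be the cone of rank one partially symmetric tensors of any format of order at least three. Then $G(X)=\fS_d$ for every inner product.
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to the sphere.} The intersection $X\cap\{q=1\}$ is an \'etale double cover of an open subset of $\PP(X)$, and real points have real preimages. So any of its irreducible components $X_1$ is a real variety, and $T_xX=\C x\oplus T_xX_1$ is an orthogonal sum. For general $u$, a point $x\in X_1$ is critical on $X_1$ if and only if $q(u,x)x$ is critical on $X$. Hence $G(X)$ is the group induced by $G(X_1)$ on the \emph{critical lines}, the lines spanned by the critical points.

\emph{Step 2: $X_1$ has a general fold.} Let $x\in X_1$ be a general real point. Write $T=T_xX_1=\bigoplus T_i$, where $T_i\cong W_i/\C a_i$. Let $\II_0$ be the second fundamental form of $X_1$ modulo $x$. Its components are
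\[
\II_0(v,w)^{\alpha\beta}=v^{(\alpha)}\otimes w^{(\beta)}+w^{(\alpha)}\otimes v^{(\beta)}\,,\qquad\alpha<\beta\,.
\]
The component of $\II$ along $x$ is $-q|_T$. So the Hessians at $x$ are the forms $\lambda\,q|_T+\xi\circ\II_0$, where $\lambda\in\C$ and $\xi$ vanishes on $T_xX$. Moreover, $J(x,v)$ is defined by $q(v,w)=0$ and $\II_0(v,w)=0$.

Suppose that $v$ is nonzero in at least two slots and that $\II_0(v,w)=0$. Then $w^{(\alpha)}=\mu_\alpha v^{(\alpha)}$ in every slot, and $\mu_\alpha+\mu_\beta=0$ for any two slots where $v$ is nonzero. This forces $w=0$ if there are three such slots, or two that belong to the same factor. In the remaining case $v=v_i+v_j\in T_i\oplus T_j$ with $\omega_i=\omega_j=1$, and $w$ is a multiple of $v_i-v_j$. Then $\dim J(x,v)\le1$, with equality only if $q(v_i)=q(v_j)$. Since $\omega\ge3$, the subspace $T_i\oplus T_j$ is proper, so these vectors have codimension at least two.

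Suppose that $v$ is nonzero in just one slot. Then $v\in T_i$ with $\omega_i=1$, and $\II_0(T_i,T_i)=0$. As $q$ is nondegenerate on $T_i$, such a vector is not in the kernel of any Hessian with $\lambda\ne0$.

There are degenerate Hessians with $\lambda\ne0$, because a nonzero real symmetric form $\xi\circ\II_0$ has a nonzero eigenvalue. We apply the dimension count in the proof of Lemma \ref{lem:fold} to these Hessians only. It gives a pair $(h,v)$ with $J(x,v)=0$ and $\ker\Hess_xh=\C v$. Both conditions are open, so we may take $v$ general. Then $\III(v,v,v)$ has the nonzero component $v^{(1)}\otimes v^{(2)}\otimes v^{(3)}$, and we arrange $\partial_v^3h\ne0$ as before.

\emph{Step 3: a transposition.} A general $v\in T$ is nonzero in every slot. By Lemma \ref{lem:slots}, it is tangent to $X_1$ only at $x$ and possibly at $-x$. So Proposition \ref{pro:inertia} gives an element of $G(X)$ that is a transposition $(\ell_1\,\ell_2)$ of critical lines. These lines are spanned by points $x\pm\tau v+O(\tau^2)$, hence they differ in every slot.

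\emph{Step 4: double transitivity.} Fix $i$. Having the same $i$-th factor is an equivalence relation on the critical lines, and it is invariant under $G(X)$. Suppose that $\ell_1$ is equivalent to another line $\ell_3$. Then $\ell_3\ne\ell_2$, and applying the transposition shows that $\ell_2$ is equivalent to $\ell_3$. So $\ell_1$ is equivalent to $\ell_2$, a contradiction. By transitivity all the classes are singletons.

Hence any two critical lines differ in every slot. By Lemma \ref{lem:slots}, their generators satisfy $S(x,x')=0$. By Lemma \ref{lem:pairs} the group $G(X)$ is doubly transitive, and so it is $\fS_d$.
\end{proof}

For the Frobenius inner product, $d$ is the number of singular vector tuples computed by Friedland and Ottaviani \cite{FO}. The squared singular values of a tensor $u$ are the numbers $q(x)=q(u)-q(u-x)$, where $x$ is critical on $X$. By the duality formula \cite[Theorem 3.2]{OS}, they are the roots of the ED polynomial of the dual variety $X^\vee$.

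\begin{corollary}
In every format of order at least three, the squared singular values of the generic tensor have Galois group $\fS_d$. They can be expressed by radicals if and only if $d\le4$.
\end{corollary}

For approximations of higher rank we do not determine the group, but Theorem \ref{thm:nondefective} bounds it from below.

\begin{example}[Best rank $j$ approximation of symmetric tensors]
Let $V=\Sym^\omega\C^a$, where either $\omega\ge5$ and $a\ge2$, or $\omega\ge3$ and $a\ge6$. Let $X_j=\sigma_j(X)$ be the cone of the tensors of border rank at most $j$. By the Alexander--Hirschowitz Theorem \cite{AH}, in this range $\dim X_j=\min(ja,\dim V)$ for all $j$. Since $\sigma_k(X_j)=X_{kj}$, Theorem \ref{thm:nondefective} shows that $\fS_k$ is involved in $G(X_j)$ whenever $kja\le\dim V$. In particular, if $5ja\le\binom{a+\omega-1}{\omega}$, then there is no inner product for which the best rank $j$ approximation can be computed by radicals.
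\end{example}

\end{document}
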